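\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{qtn}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\mc}{\mathcal}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Property (FA) and analytic foliations of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study real analytic foliations of codimension one on closed manifolds whose fundamental group is a K\"ahler group. We first show that no such foliation exists if the group has Property (FA). In particular, a compact K\"ahler manifold that carries one has a finite cover with positive first Betti number. We then prove a compact leaf theorem: on a compact K\"ahler manifold that does not fiber over a hyperbolic orbifold curve, a transversely oriented analytic foliation either has a compact leaf, or has no holonomy, in which case the manifold fibers over the circle.
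\end{abstract}

\section{Introduction}\label{intro}

Two basic questions about foliations of codimension one are which closed manifolds carry one, and when such a foliation must have a compact leaf. For smooth foliations, Thurston \cite{Th} showed that the Euler characteristic is the only obstruction to existence. The real analytic existence problem is open, and it is governed in part by the fundamental group. Haefliger \cite{H1} proved that an analytic foliation has no null-homotopic closed transversal, so that the fundamental group must be infinite. The group then acts on the leaf space of the universal cover, which is a simply connected, usually non-Hausdorff, $1$-manifold.

Further restrictions come from understanding such actions, and this has been done for a few classes of groups. For groups of subexponential growth, Plante \cite{Pl} produces a transverse invariant measure. Roberts, Shareshian and Stein \cite{RSS} find hyperbolic $3$-manifold groups with no nontrivial action on a simply connected $1$-manifold. For lattices of higher rank, actions on the line are ruled out by Witte \cite{Wi} and Deroin--Hurtado \cite{DH}, and nonelementary actions on dendrites by Duchesne--Monod \cite{DM}.

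A leaf space resembles a tree, so one might hope that Serre's Property (FA) is an obstruction. In general it is not, because the action need not preserve a metric. The unit tangent bundle of the $(2,3,7)$ orbifold carries the analytic stable foliation of its geodesic flow, and its fundamental group has Property (FA). Our main result is that this cannot happen for a \emph{K\"ahler group}, that is, for the fundamental group of a compact K\"ahler manifold.

\begin{thm}\label{main}
Let $M$ be a closed connected manifold whose fundamental group is a K\"ahler group with Property (FA). Then $M$ admits no real analytic foliation of codimension one.
\end{thm}

The manifold $M$ need not be K\"ahler, and when it is, we assume no relation between the foliation and the complex structure. Splittings of K\"ahler groups are well understood, which gives the following consequences.

\begin{cor}\label{betti}
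Suppose that a closed connected manifold $M$ with K\"ahler fundamental group has a real analytic foliation of codimension one. Then some finite cover of $M$ has positive first Betti number, and $\pi_1(M)$ is not the fundamental group of a fake projective plane.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\pi_1(M)$ maps onto $\Z$ or is a nontrivial amalgam. If the amalgamated subgroup has index two in both factors, the group maps onto the infinite dihedral group $D_\infty$. For any other amalgam, a finite index subgroup maps onto a hyperbolic surface group by Gromov--Schoen \cite[Theorem 9.1]{GS}. Finally, Stover \cite{Sto} proved that fundamental groups of fake projective planes have Property (FA).
\end{proof}

For example, the product of a fake projective plane with any simply connected closed manifold of Euler characteristic zero has smooth foliations of codimension one, but no analytic one.

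Our second theorem describes the foliations that do exist. Say that a compact K\"ahler manifold $X$ \emph{fibers over a hyperbolic orbifold} if there is a homomorphism from $\pi_1(X)$ onto a cocompact Fuchsian group, together with an equivariant holomorphic map from the universal cover onto the unit disc $\D$. A projective manifold of dimension at least two and Picard number one never does, since it has no nonconstant map to a curve.

\begin{thm}\label{leaf}
Let $X$ be a compact K\"ahler manifold that does not fiber over a hyperbolic orbifold, and let $M$ be a closed connected manifold with $\pi_1(M)\cong\pi_1(X)$. If a transversely oriented real analytic foliation of codimension one on $M$ has no compact leaf, then it has no holonomy and $M$ fibers over the circle.
\end{thm}

The stable foliation on the mapping torus of a hyperbolic automorphism of the $2$-torus shows that this, too, is special to K\"ahler groups. We deduce both theorems from a statement about group actions. On an oriented simply connected $1$-manifold, write $p<q$ if there is a positively oriented arc from $p$ to $q$. Call an orientation preserving action \emph{cofinal} if for all $p,q$ there is a group element $\gam$ with $\gam p>q$.

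\begin{thm}\label{action}
Let $X$ be a compact K\"ahler manifold, and let $\Gam=\pi_1(X)$ act by homeomorphisms on a simply connected, possibly non-Hausdorff, $1$-manifold $\mc L$. Suppose that the orientation preserving subgroup $\Gam_0$ acts cofinally. Then:
\begin{enumerate}
\item $\Gam$ does not have Property (FA).
\item If $\Gam=\Gam_0$ and $X$ does not fiber over a hyperbolic orbifold, there are a nonzero homomorphism $\chi:\Gam\to\R$ and a nondecreasing function $f:\mc L\to\R$ with $f(\gam p)=f(p)+\chi(\gam)$.
\end{enumerate}
\end{thm}

The model for Theorem \ref{action} is the Gromov--Schoen theorem on isometric actions on trees. Here there is no invariant metric, so we replace harmonic maps by harmonic measures in the sense of Garnett \cite{Ga}. The main tool is a Bochner inequality for families of measures, Theorem \ref{bochner}. It is an integration by parts in the manner of Siu \cite{Siu}, with a kernel on quadruples of points in place of the curvature tensor of the target. Our treatment of infinite measures is a continuous analogue of the recurrence and zero drift theorems of Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. The passage from pluriharmonic functions to a fibration follows the pattern of Napier--Ramachandran \cite{NR} and Delzant--Gromov \cite{DG}.

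These results give necessary conditions only, and they do not decide exactly which K\"ahler manifolds carry an analytic foliation. In particular, we do not know the answer to the following.

\begin{qtn}
Does every compact K\"ahler manifold with a transversely oriented real analytic foliation of codimension one fiber over the circle?
\end{qtn}

\section{Preliminaries}\label{prelims}

This section fixes notation and records the results that we quote.

\subsection{Property (FA)}\label{fa}

A group has \emph{Property (FA)} if each of its actions on a simplicial tree has a fixed point \cite{Se}. This passes to quotients. It fails for $\Z$, for $D_\infty$, and for every cocompact Fuchsian group other than a triangle group.

If a subgroup $\Gam_0$ of index at most two in a finitely generated group $\Gam$ maps onto $\Z$, then $\Gam$ does not have Property (FA). Indeed, $H^1(\Gam_0,\Z)$ contains an eigenvector for $\Gam/\Gam_0$, and this gives a homomorphism from $\Gam$ onto $\Z$ or $D_\infty$.

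\subsection{Foliations}

The following facts are classical; see also \cite{CC}.

\begin{thm}\label{classical}
Let $\mc F$ be a real analytic foliation of codimension one on a closed connected manifold $M$.
\begin{enumerate}
\item (\cite{H1,H2}) The leaf space of the lift of $\mc F$ to the universal cover is a simply connected analytic $1$-manifold.
\item (\cite{H2}) Either $\mc F$ has finitely many compact leaves, or all leaves are compact. In the latter case, if $\mc F$ is transversely oriented, it is a fibration over the circle.
\item (\cite{No}) If $\mc F$ is transversely oriented, the set of endpoints of positive transversals starting on a given leaf is open and saturated, and its frontier is a union of compact leaves.
\item (\cite{Sa,Ti,Pl}) If $\mc F$ is transversely oriented, has no compact leaf, and has a nonzero transverse invariant measure, then it has no holonomy and $M$ fibers over the circle.
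\end{enumerate}
\end{thm}

\subsection{Half-spaces}\label{half}

Let $\mc L$ be a connected, simply connected, second countable $1$-manifold. It is orientable, and the complement of each point $p$ has two components, the \emph{positive} and \emph{negative sides} of $p$ \cite{HR}. For $p\ne q$, the side of $p$ not containing $q$ is disjoint from the side of $q$ not containing $p$.

Suppose that a countable group $\Gam$ acts on $\mc L$, and fix a countable dense invariant set $P\subset\mc L$. Let $\Om$ be the set of ways to choose a side of each $p\in P$ so that no two chosen sides are disjoint. This is a compact metrizable $\Gam$-space, and each point of $\mc L\smallsetminus P$ determines an element of it. A \emph{half-space} is the set of elements of $\Om$ that choose a given side of a given $p\in P$.

Half-spaces are open and closed, and the complement $H^c$ of a half-space $H$ is a half-space. Any two half-spaces $H,K$ are \emph{nested}: one of $H,H^c$ is disjoint from one of $K,K^c$. It follows that the indicator function of any open and closed subset of $\Om$ is a linear combination of indicator functions of half-spaces.

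\subsection{Families of measures}\label{families}

From now on $(X,\omega)$ is a compact connected K\"ahler manifold with universal cover $\tX$, base point $o\in\tX$ and fundamental group $\Gam$. After taking a product with a projective space, we may assume that $n=\dim X\ge2$.

We regard a $4$-form as a top degree form by multiplying it by $\omega^{n-2}$, and we omit this factor. For real $(1,1)$-forms, $\theta\wedge\theta'$ is then a fixed positive multiple of
\begin{equation}\label{hodge}
\tr\theta\,\tr\theta'-\langle\theta,\theta'\rangle,
\end{equation}
and $\tr dd^cu$ is a constant multiple of $\Delta u$. The expression $du\wedge d^cv\wedge\theta$ is symmetric in $u$ and $v$. We write $\beta(u)=du\wedge d^cu\ge0$, so that $\beta(u)\wedge\beta(v)$ is a positive multiple of $|\partial u\wedge\partial v|^2$. We call $u$ and $v$ \emph{dependent} if $\partial u\wedge\partial v=0$.

A \emph{family} on a $\Gam$-space is a collection of measures $\mu_x=h(x,\cdot)\lambda$, for $x\in\tX$, such that $\gam_*\mu_x=\mu_{\gam x}$ and each $h(\cdot,\xi)$ is positive and smooth, with
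\begin{equation}\label{harnack}
|\nabla^kh|\le C_kh\qquad(k\ge1).
\end{equation}
We write $\mu(A)$ for the function $x\mapsto\mu_x(A)$, and we omit $\lambda$ from integrals. If $\mu(A)$ is harmonic, or pluriharmonic, for all compact open sets $A$ in one of our spaces, then so is $h(\cdot,\xi)$ for almost every $\xi$.

Here is the basic example. Choose $\xi_*\in\Om$ and a smooth compactly supported $\varphi\ge0$ on $\tX$ with $\sum_\gam\varphi(\gam^{-1}x)=1$. For $0<\ep\le1$ put $g_\ep=\ep(\ep-\Delta)^{-1}\varphi$, and define
\begin{equation}\label{resolvent}
\mu^0_x=\sum_\gam\varphi(\gam^{-1}x)\,\delta_{\gam\xi_*},\qquad
\mu^\ep_x=\sum_\gam g_\ep(\gam^{-1}x)\,\delta_{\gam\xi_*}.
\end{equation}
These are probability measures, and $\Delta\mu^\ep=\ep(\mu^\ep-\mu^0)$. Since $g_\ep/\ep\ge g_1>0$, each derivative of $\varphi$ is bounded by a constant times $g_\ep/\ep$. The Harnack and Schauder estimates therefore give (\ref{harnack}) for $\mu^\ep$, with constants independent of $\ep$. A subsequential limit as $\ep\to0$ is a harmonic family of probability measures on $\Om$.

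\subsection{Pluriharmonic functions}\label{chains}

Consider a set of pluriharmonic functions on $\tX$ that is totally ordered by $\le$. Its \emph{completion} is obtained by adding all finite monotone limits, and then the line segment between any two consecutive functions. By Harnack's inequality, the completion is parametrized by the value $\tau$ at any chosen point, and $\tau$ ranges over an interval. The resulting function $u(x,\tau)$ and its $x$-derivatives are locally Lipschitz in $\tau$, and $u_\tau$ is positive and pluriharmonic for almost every $\tau$.

We also need a theorem of Stein \cite{St}. If $f$ is a nonconstant holomorphic function on a connected complex manifold $Y$, there is a holomorphic surjection $\pi$ from $Y$ to a Riemann surface with the following property: a holomorphic map from $Y$ to a Riemann surface factors through $\pi$ if and only if it is dependent on $f$.

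\begin{lem}\label{disc}
Let $\mc U$ be a $\Gam$-invariant set of pairwise dependent nonnegative pluriharmonic functions on $\tX$, not all constant. Then there are a homomorphism $\sigma:\Gam\to\PSL(2;\R)$ and an equivariant holomorphic surjection $\pi:\tX\to\D$ through which every member of $\mc U$ factors. The real Euler class of $\sigma$ is nonzero. Either $\sigma(\Gam)$ is a cocompact Fuchsian group, or it is dense and contains an elliptic element of infinite order.
\end{lem}

\begin{proof}
Apply Stein's theorem to a function $f$ whose real part is a nonconstant member of $\mc U$. The translates of $f$ are dependent on $f$, so $\Gam$ acts on the resulting Riemann surface. The lift of $\pi$ to the universal cover of this surface factors through $\pi$, so the surface is simply connected. It carries a nonconstant positive harmonic function, so it is $\D$.

The area form of $\D$ pulls back to a nonzero semipositive $(1,1)$-form on $X$. This form is not exact, since $X$ is K\"ahler, and so the real Euler class is nonzero. An elementary subgroup of $\PSL(2;\R)$ preserves a primitive of the area form, so $\sigma(\Gam)$ is nonelementary. If it is discrete, it is cocompact because $\pi$ is onto. Otherwise it is dense, and it contains an elliptic element of infinite order by \cite[Theorem 8.4.1]{Be}.
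\end{proof}

\section{A Bochner inequality}\label{bochnersec}

Write $\|\cdot\|$ for the total variation of a signed measure.

\begin{thm}\label{bochner}
For every family $\mu$ of probability measures on $\Om$,
\begin{equation}
\int_X\sup_H|dd^c\mu(H)|^3\le C\int_X\|\Delta\mu_x\|^2,
\end{equation}
where $H$ ranges over all half-spaces and $C$ depends only on $X$ and the constants in (\ref{harnack}).
\end{thm}

For $\xi_1,\dots,\xi_4\in\Om$, put $\kappa(12|34)=1$ if some half-space contains $\xi_3$ and $\xi_4$ and neither $\xi_1$ nor $\xi_2$, and put $\kappa(12|34)=0$ otherwise. This is unchanged by exchanging the two pairs, or the two members of a pair. Put
\begin{equation}
\kappa'(12|34)=1-\kappa(13|24)-\kappa(14|23).
\end{equation}

Fix $\xi_1$ and $\xi_2$. Two half-spaces that miss both points are either disjoint or comparable under inclusion. Their union therefore falls into countably many disjoint sets, each a directed union of half-spaces, which we call the \emph{branches} of $(\xi_1,\xi_2)$. We have $\kappa(12|34)=1$ exactly when $\xi_3$ and $\xi_4$ lie in a common branch.

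By nestedness, $\kappa(13|24)$ and $\kappa(14|23)$ are not both $1$. Hence $\kappa'(12|34)$ is the indicator of the relation that no half-space separating $\xi_1$ from $\xi_2$ separates $\xi_3$ from $\xi_4$. This is a decreasing limit of equivalence relations with finitely many classes. Thus $\kappa$ and $\kappa'$ are both positive semidefinite kernels in $(\xi_3,\xi_4)$.

\begin{lem}\label{cube}
Let $\mu$ be a probability measure on $\Om$, and let $\zeta$ be a vector valued measure with $\zeta(\Om)=0$ and $|\zeta|\le C\mu$. For every $\xi_1\in\Om$ and every half-space $H$,
\begin{equation}
\int\sum_U|\zeta(U)|^2\,d\mu(\xi_2)\ge\frac{|\zeta(H)|^3}{8C},
\end{equation}
where $U$ ranges over the branches of $(\xi_1,\xi_2)$.
\end{lem}

\begin{proof}
Replacing $H$ by $H^c$ if necessary, assume that $\xi_1\notin H$. Put $\delta=|\zeta(H)|/2C$, so that $\delta\le\mu(H^c)$. The half-spaces $K\supset H$ that miss $\xi_1$ form a countable chain. Let $S$ be the intersection of those with $\mu(K\smallsetminus H)>\delta$, with $S=\Om$ if there are none. Then $\mu(S\smallsetminus H)\ge\delta$.

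If $\xi_2\in S\smallsetminus H$, every member of the chain that misses $\xi_2$ has $\mu(K\smallsetminus H)\le\delta$. The branch $U$ containing $H$ therefore satisfies $\mu(U\smallsetminus H)\le\delta$, and so $|\zeta(U)|\ge|\zeta(H)|/2$. Now integrate over $S\smallsetminus H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bochner}]
Write $h_i=h(\cdot,\xi_i)$ and $\theta_i=dd^ch_i$. Integration over $\Om^4$ defines invariant forms on $\tX$, and hence forms on $X$:
\begin{align*}
A&=\int\kappa(12|34)\,h_1h_2\,\theta_3\wedge\theta_4,\qquad
A'=\int\kappa'(12|34)\,h_1h_2\,\theta_3\wedge\theta_4,\\
E&=\int\kappa(12|34)\,dh_1\wedge d^ch_2\wedge dh_3\wedge d^ch_4.
\end{align*}
First, we claim that
\begin{equation}\label{identity}
\int_X(2A+A'+2E)=0.
\end{equation}
The form $B=h_1\,dh_2\wedge d^ch_3\wedge\theta_4$ is symmetric in the indices $2$ and $3$. Its integral over $\Om^4$ is zero, since $\mu(\Om)$ is constant. Put
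\[
b_0=\int_X\!\int\kappa(14|23)B,\qquad b_1=\int_X\!\int\kappa(12|34)B=\int_X\!\int\kappa(13|24)B.
\]
We have
\[
d(h_1h_2\,d^ch_3\wedge\theta_4)=(h_1\,dh_2+h_2\,dh_1)\wedge d^ch_3\wedge\theta_4+h_1h_2\,\theta_3\wedge\theta_4.
\]
Integrating against $\kappa(12|34)$ and against $\kappa'(12|34)$, Stokes' theorem gives
\[
\int_XA=-2b_1,\qquad\int_XA'=2b_0+2b_1.
\]
Similarly,
\[
d(h_1\,dh_2\wedge d^ch_3\wedge d^ch_4)=dh_1\wedge d^ch_4\wedge dh_2\wedge d^ch_3-h_1\,dh_2\wedge d^ch_4\wedge\theta_3+B,
\]
and integrating against $\kappa(14|23)$ gives $\int_XE=b_1-b_0$. This proves (\ref{identity}).

Next, we claim that $E\le0$ at every point of $\tX$. By dominated convergence, it is enough to prove this when $\kappa$ is defined using finitely many half-spaces and their complements. These correspond to the oriented edges of a finite tree, to whose vertex set $\Om$ maps. For a vertex $v$, let $U_{v,i}$ be the half-spaces given by the components of the complement of $v$. We have $\kappa(12|34)=1$ exactly when the segments $[\xi_1,\xi_2]$ and $[\xi_3,\xi_4]$ of the tree are disjoint. Sorting by the vertex $v$ of the first segment that is nearest to the second gives
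\[
\kappa(12|34)=\sum_{v,i}\Big(1_{U_{v,i}^c}\otimes1_{U_{v,i}^c}-\sum_{j\ne i}1_{U_{v,j}}\otimes1_{U_{v,j}}\Big)\otimes1_{U_{v,i}}\otimes1_{U_{v,i}}.
\]
Since $\beta(1-u)\wedge\beta(u)=0$, it follows that
\[
E=-\sum_v\sum_{i\ne j}\beta(\mu(U_{v,j}))\wedge\beta(\mu(U_{v,i}))\le0.
\]

Therefore $\int_X(2A+A')\ge0$. Expand $A$ and $A'$ using (\ref{hodge}). The trace terms are at most a constant times $\|\Delta\mu_x\|^2$, and the remaining term of $A'$ is nonpositive because $\kappa'$ is positive semidefinite. Hence
\[
\int_X\iint\sum_U|dd^c\mu(U)|^2\,d\mu_x(\xi_1)\,d\mu_x(\xi_2)\le C\int_X\|\Delta\mu_x\|^2.
\]
Lemma \ref{cube}, applied to $\zeta=dd^c\mu_x$, completes the proof.
\end{proof}

\section{The proof of Theorem \ref{action}}\label{actionproof}

We first treat actions with no invariant probability measure on $\Om$. We will see that in the remaining case $\mc L$ branches in at most one direction.

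\subsection{Actions with no invariant measure}

\begin{prop}\label{nomeasure}
If $\Gam$ preserves no probability measure on $\Om$, then $X$ fibers over a hyperbolic orbifold whose group is not a triangle group.
\end{prop}

\begin{proof}
Let $\mu$ be a harmonic family of probability measures on $\Om$. It is pluriharmonic by Theorem \ref{bochner}, and by hypothesis some $\mu(H)$ is nonconstant.

First, we show that the functions $\mu(H)$ are pairwise dependent. The semipositive form $T_1=\beta(h_1)/h_1$ is closed, and
\[
d\big((h_2h_3\,d^ch_4+h_2h_4\,d^ch_3-h_3h_4\,d^ch_2)\wedge T_1\big)=2h_2\,dh_3\wedge d^ch_4\wedge T_1.
\]
Integrating against $\kappa(12|34)$ gives
\[
\int_X\iint\frac{h_2}{h_1}\sum_U|\partial h_1\wedge\partial\mu(U)|^2=0.
\]
By Lemma \ref{cube} with $\zeta=\partial h_1\wedge\partial\mu_x$, every $\mu(H)$ is dependent on $h(\cdot,\xi_1)$ for almost every $\xi_1$. The latter function is nonconstant for a set of $\xi_1$ of positive measure, which proves the assertion.

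Lemma \ref{disc} now provides $\pi$ and $\sigma$. For the rest of the proof we identify half-spaces that differ by a null set; the null sets are the same for all $\mu_x$.

Suppose that $\sigma(\gam)$ is elliptic of infinite order, fixing $\pi(x)$. Then $\gam$ preserves $\mu_x$. If $0<\mu_x(H)\le1/2$, nestedness shows that any two of the sets $\gam^kH$ are equal or disjoint, so a power of $\gam$ fixes $H$. Then $\mu(H)$ is a harmonic function on $\D$ invariant under an irrational rotation, and so it is constant. Taking complements, all $\mu(H)$ are constant, which is a contradiction. Thus $\sigma(\Gam)$ is a cocompact Fuchsian group.

It remains to exclude triangle groups, for which we adapt an argument of Serre \cite[I.6.5]{Se}. Observe first that no pair $\{H,H^c\}$ of half-spaces of positive measure is $\Gam$-invariant. Otherwise, choose from each other complementary pair the member that properly contains $H$ or $H^c$, and then choose either $H$ or $H^c$. This gives an invariant pair of points of $\Om$, contrary to hypothesis. In particular, no $\mu(H)$ is identically $1/2$.

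Call $H$ \emph{balanced} if $\mu(H)$ takes values on both sides of $1/2$. If $H$ is not balanced, the maximum principle shows that one of $H,H^c$ has measure greater than $1/2$ everywhere. If $H$ is balanced and $\gam\in\ker\sigma$, then $\mu(\gam H)=\mu(H)$, and nestedness forces $\gam H=H$. So $\sigma(\Gam)$ acts on the balanced half-spaces.

Suppose that $\sigma(\Gam)$ is generated by $a$ and $b$, where $a$, $b$ and $ba$ have finite order. For $s\in\{a,b\}$, call a balanced half-space $H$ \emph{$s$-small} if $sH\subset H^c$, and call it \emph{small} if it is $a$-small or $b$-small. An element of finite order cannot map a set properly into itself. Hence either $sH=H$, or one of $H,H^c$ is $s$-small.

We claim that $H$ and $H^c$ are never both small. If $H$ is $a$-small and $H^c$ is $b$-small, then $baH\subset bH^c\subset H$. Equality must hold, so $\{H,H^c\}$ is invariant, which is impossible. If both are $a$-small, then $aH=H^c$ and neither is $b$-small, so $bH=H$ and the pair is again invariant. The other cases are symmetric.

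A balanced subset of a small half-space is small, so the complements of the small half-spaces pairwise intersect. By Zorn's lemma they extend to a pairwise intersecting choice of one member from each balanced pair. This choice is invariant under $a$ and $b$. Choosing the member of larger measure from every other pair, we obtain a $\Gam$-fixed point of $\Om$. This contradiction completes the proof.
\end{proof}

\subsection{Branching in at most one direction}\label{onesided}

Say that $\mc L$ \emph{branches upward} if some point has two incomparable points above it.

\begin{prop}\label{rooted}
Suppose that $\Gam$ preserves the orientation of $\mc L$ and acts cofinally, and that $\mc L$ does not branch upward. Then $\Gam$ maps onto $\Z$. Moreover, either $X$ fibers over a hyperbolic orbifold, or there exist $f$ and $\chi$ as in Theorem \ref{action}.
\end{prop}

We keep these hypotheses throughout Sec.\ \ref{onesided}. Having a common upper bound is then an equivalence relation with open classes, so any two points of $\mc L$ have one. It follows that the negative side of $p$ is $\{q:q<p\}$. For $p\in P$, let $H_p$ be the corresponding half-space. Then $H_p\subset H_q$ if $p<q$, and $H_p\cap H_q=\emptyset$ if $p$ and $q$ are incomparable. For each $\gam$, the points $p$ and $\gam p$ are comparable once $p$ is high enough.

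A \emph{slab} is a set $H_q\smallsetminus H_p$ with $p<q$. Let $Z\subset\Om$ be the union of all slabs. Either $\mc L$ is a line, or it contains two incomparable points. In the second case some $H_p$ lies in a slab, and then every $H_p$ does, by cofinality.

Fix a finite symmetric generating set of $\Gam$ and a point $r\in\mc L$. Choose $p_0\in P$ so high that $p_0$ and its images under the generators lie above $r$, and choose $q_0\in P$ above all of these points. Every orbit contains points above $p_0$ and points that are not above $p_0$. Hence it contains a point $p>p_0$ with $\gam p\le p_0$ for some generator $\gam$, and then $p_0<p<q_0$. So the translates of the arc $(p_0,q_0)$ cover $\mc L$, and each slab is covered by finitely many translates of $S=H_{q_0}\smallsetminus H_{p_0}$.

Take $\xi_*\in S$ in (\ref{resolvent}) and put $m=m_\ep=\mu^\ep_o(S)$. By (\ref{harnack}), each slab has $\mu^\ep_x$-measure $O(m)$, locally uniformly in $x$. Also $\ep=O(m)$, since $m\ge g_\ep(o)\ge\ep g_1(o)$.

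We need an equivariant notion of height. Let $V$ be a relatively compact open set containing $o$ and the support of $\varphi$, and let $\Lambda$ be the finite set of $\gam$ with $\gam V\cap V\ne\emptyset$. Let $\mc R=\{p\in P:p>p_0\}$. Choose $p_1,p_2,p_3\in\mc R$ such that
\[
\gam q_0<p_1<\gam p_2<p_3\qquad\text{for all }\gam\in\Lambda,
\]
and define the invariant function
\[
w(x,\xi)=\sum_\gam\varphi(\gam^{-1}x)\,1_{H^c_{\gam p_2}}(\xi).
\]
For $x\in V$, it is $0$ on $H_{p_1}$, which contains the support of $\mu^0_x$, and it is $1$ outside $H_{p_3}$. If $x\in\gam V$ and $w(x,\xi)>0$, put
\[
\mc R(x,\xi)=\{p\in\gam\mc R:\xi\in H_p\}.
\]
This does not depend on $\gam$. Indeed, if $x\in V\cap\gam V$, any $p\in\mc R$ with $\xi\in H_p$ satisfies $p>p_1>\gam p_0$, and the reverse inclusion is symmetric. For fixed $x$, these sets are totally ordered by inclusion.

\begin{lem}\label{mass}
There is a constant $c>0$ with $m_\ep\ge c\sqrt\ep$. For each $p\in P$ we have $\mu_x^\ep(H_p)=\mu_o^\ep(H_{p_0})+O(m)$, locally uniformly in $x$.
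\end{lem}

\begin{proof}
Let $h$ be the density of $\mu^\ep$, so that $\Delta h=\ep h$ wherever $w>0$. The functions
\[
W=\int_\Om wh,\qquad J=\int_\Om\langle\nabla w,\nabla h\rangle
\]
descend to $X$. Over $V$, the derivatives of $w$ are supported in the slab $S'=H_{p_3}\smallsetminus H_{p_1}$. Hence $J=O(m)$ and $\Delta W=O(m)$. Since $X$ is compact, $\nabla W=O(m)$ and $W=W(o)+O(m)$. Also $\mu_x^\ep(H_p)=1-W(x)+O(m)$, which proves the second assertion. Integration by parts gives
\begin{equation}\label{flux}
\int_XJ=-\ep\int_XW.
\end{equation}

Let $k(x,\xi_1,\xi_2)$ be $1$, $0$ or $-1$ according as $\mc R(x,\xi_1)$ is smaller than, equal to, or larger than $\mc R(x,\xi_2)$. This kernel is antisymmetric and locally constant in $x$. Write $w_i=w(\cdot,\xi_i)$ and take the divergence of the vector field $\iint k\,w_1w_2h_1\nabla h_2$ on $X$. The symmetric terms cancel, leaving
\[
\int_X\iint k\,w_1\,\langle\nabla w_2,\ h_1\nabla h_2-h_2\nabla h_1\rangle=0.
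\]
Over $V$, only points $\xi_2\in S'$ contribute, and for these $kw_1=w_1$ unless $\xi_1\in S'$. Integrating over $\xi_1$, we get
\[
\int kw_1h_1=W+O(m),\qquad\int kw_1\nabla h_1=\nabla W+O(m)=O(m).
\]
Thus $\int_XWJ=O(m^2)$, and (\ref{flux}) gives $\ep W(o)^2=O(m^2)$.

If $\mc L$ is not a line, then $\mu^\ep_o(H_{p_0})=O(m)$. If $\mc L$ is a line, we can run the argument with either orientation and the same slab $S$, so we may assume that $\mu^\ep_o(H_{p_0})\le1/2$. In both cases $W(o)\ge1/2-O(m)$, and the first assertion follows.
\end{proof}

By Lemma \ref{mass}, the functions
\[
F_p^\ep(x)=\frac{\mu_x^\ep(H_p)-\mu_o^\ep(H_{p_0})}{m_\ep}
\]
are locally bounded, and their Laplacians are $O(\sqrt\ep)$ together with all derivatives. Along a sequence $\ep\to0$, they converge smoothly to functions $F_p$, and $\mu^\ep/m_\ep$ converges to a family $\nu$ of Radon measures on $Z$. Since $\|\Delta\mu_x^\ep\|\le2\ep$, Theorem \ref{bochner} gives
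\[
\int_X\sup_p|dd^cF_p^\ep|^3=O(\ep^2/m_\ep^3)=O(\sqrt\ep).
\]
Therefore the functions $F_p$ and the family $\nu$ are pluriharmonic. They satisfy
\begin{equation}\label{primitive}
F_{\gam p}(\gam x)=F_p(x),\qquad F_q-F_p=\nu(H_q\smallsetminus H_p)\ \text{ for }p<q,\qquad\nu_o(S)=1.
\end{equation}
From now on $h$ denotes the density of $\nu$. As $\nu$ has infinite mass, we need cutoff functions.

\begin{lem}\label{cutoff}
We have $\sup_pF_p=\infty$. There are $\Gam$-invariant functions $\eta_L:\tX\times Z\times[0,1]\to[0,1]$, smooth in $x$ and tending to $1$ as $L\to\infty$, which vanish outside a compact subset of $Z$ locally in $x$ and satisfy
\[
\int_X\iint|\nabla\eta_L|^2\,d\nu_x\,dt=O(1/L).
\]
\end{lem}

\begin{proof}
The function $s_\infty=\sup_pF_p$ is either identically infinite, or harmonic and invariant, hence constant. Put $s_0=\sup_VF_{p_3}$, and let $u(x,\tau)$ be the completion of $\{F_p:p\in\mc R\}$ as in Sec.\ \ref{chains}. For $x\in V\cap\gam V$, the members with $u(x,\tau)>s_0$ are the same for $\mc R$ and for $\gam\mc R$. So for $s_0<s<s_\infty$, evaluating $|\nabla u|^2$ at the member with $u(x,\tau)=s$ defines a function on $X$. Let $e(s)$ be its integral.

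For $\psi\in C_c^\infty(s_0,s_\infty)$, the vector field $\int\psi(u)u_\tau\nabla u\,d\tau$ is likewise defined on $X$. Its divergence is
\[
\int\Big(\psi'(u)u_\tau|\nabla u|^2+\tfrac12\psi(u)\,\partial_\tau|\nabla u|^2\Big)d\tau=\tfrac12\int\psi'(u)|\nabla u|^2u_\tau\,d\tau.
\]
Hence $\int\psi'e\,ds=0$, and $e$ is constant.

Suppose that $s_\infty<\infty$. Then either $F_{p_3}\equiv s_\infty$, or $s_0<s_\infty$ by the maximum principle. In the second case, Harnack's inequality $|\nabla u|\le C(s_\infty-u)$ forces $e=0$. In both cases $F_p$ is constant for all high $p$. By cofinality and (\ref{primitive}), all $F_p$ are then the same constant, contradicting $\nu_o(S)=1$.

Now let $x\in V$ and $\xi\in Z$ with $w(x,\xi)>0$. Put
\[
\rho(x,\xi,t)=(1-t)\sup_{p\in\mc R\smallsetminus\mc R(x,\xi)}F_p(x)+t\inf_{p\in\mc R(x,\xi)}F_p(x),
\]
and extend $\rho$ by invariance. As a function of $x$, it is locally a member of the completion above. By (\ref{primitive}), the image of $\nu_x\otimes dt$ under $\rho(x,\cdot,\cdot)$ agrees with Lebesgue measure on $(s_0,\infty)$.

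Take a smooth $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $L>|s_0|$, let $\eta_L=\eta(\rho/L)$ where $w>0$, and let $\eta_L=1$ elsewhere. The integral in the statement equals $L^{-2}\int\eta'(s/L)^2e(s)\,ds=O(1/L)$. If $\mc L$ is not a line, the support condition holds because each $H_p$ is a compact subset of $Z$. If $\mc L$ is a line, multiply $\eta_L$ by the corresponding function for the opposite orientation.
\end{proof}

\begin{lem}\label{rankone}
The functions in $\mc U=\{F_q-F_p:p<q\}$ are pairwise dependent.
\end{lem}

\begin{proof}
For $\xi\in Z$, the totally ordered set $\{F_p:\xi\in H_p\}$ is bounded below and unbounded above. Let $u(x,\tau)$, for $\tau\ge0$, be its completion minus its infimum, so that $u(\cdot,0)=0$. The form $T=\beta(h)/h$, where $h=h(\cdot,\xi)$, is closed and satisfies $0\le T\le Ch\omega$. Fix $N>0$ and put $\psi(s)=\max(N-s,0)^2$. Integration by parts in $\tau$, as in the previous proof, gives
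\[
d\int_0^\infty\psi(u)u_\tau\,d^cu\wedge T\,d\tau=\tfrac12\int_0^\infty\psi'(u)u_\tau\,\beta(u)\wedge T\,d\tau.
\]
Multiply by $\eta_L^2$, integrate over $(\xi,t)$, and apply Stokes' theorem on $X$. With integrals taken over all of $x,\xi,t,\tau$, this yields
\[
I_L:=\int\eta_L^2\,|\psi'(u)|u_\tau\,\beta(u)\wedge T=4\int\eta_L\,\psi(u)u_\tau\,d\eta_L\wedge d^cu\wedge T.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{cutoff},
\[
I_L\le16\int_{u<N}\frac{\psi(u)^2}{|\psi'(u)|}\,u_\tau\,\beta(\eta_L)\wedge T=O(1/L).
\]
Let $L\to\infty$, and then $N\to\infty$. We find that, for almost every $\xi$, the function $h(\cdot,\xi)$ is dependent on $F_q-F_p$ whenever $\xi\in H_p$ and $p<q$.

We may assume that some $u_0\in\mc U$ is nonconstant. The set of $\xi$ for which $h(\cdot,\xi)$ is nonconstant is then invariant and has positive measure. By cofinality, it meets every $H_p$ in a set of positive measure. Hence, for each $p$, the members of $\mc U$ formed from points at or above $p$ are pairwise dependent. Given any two members of $\mc U$, choose a translate of $u_0$ formed from points lying above all four of their defining points. Both members are dependent on this nonconstant function, and so on each other.
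\end{proof}

\begin{proof}[Proof of Proposition \ref{rooted}]
Suppose first that every member of $\mc U$ is constant. Then $\chi(\gam)=F_{\gam p}(o)-F_p(o)$ is independent of $p$ and defines a homomorphism. It is nonzero, by cofinality and because $\nu_o(S)=1$. The function $f(\ell)=\inf_{p>\ell}F_p(o)$ is as required, and $\Gam$ maps onto $\Z$.

Otherwise, Lemmas \ref{rankone} and \ref{disc} provide $\pi$ and $\sigma$. We must show that $Q=\sigma(\Gam)$ is discrete and that $\Gam$ maps onto $\Z$.

\medskip\noindent\emph{Case 1: $\mc L$ is not a line.} Here $F_p(x)=\nu_x(H_p)-\nu_o(H_{p_0})$ is bounded below. Suppose that $\sigma(\gam)$ fixes $\pi(x)$. The members of $\mc U$ factor through $\pi$, so $F_{\gam p}(x)-F_p(x)$ is independent of $p$. It must be zero, by the lower bound. For high $p$, the points $p$ and $\gam p$ are comparable, so $F_{\gam p}\equiv F_p$ by the maximum principle.

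Thus the members of $\mc U$ formed from high enough points are $\sigma(\gam)$-invariant harmonic functions on $\D$. By cofinality they are not all constant. It follows that $Q$ has no elliptic element of infinite order, so it is a cocompact Fuchsian group. It also follows that $Q$ is not generated by finitely many elliptic elements. Hence $\D/Q$ has positive genus, and $Q$ maps onto $\Z$.

\medskip\noindent\emph{Case 2: $\mc L$ is a line.} By Lemma \ref{cutoff}, applied to both orientations, the completion $u(x,\tau)$ of $\{F_p:p\in P\}$ is parametrized by $\tau=u(o,\tau)\in\R$. The group $\Gam$ acts on this copy of $\R$ without a fixed point. The measures $\nu_z=u_\tau(x,\tau)\,d\tau$ depend only on $z=\pi(x)$. They are equivariant, they are not all equal, and $\nu_{\pi(o)}=d\tau$.

Let $G$ be the group of pairs $(\phi,g)$, with $\phi$ an increasing homeomorphism of $\R$ and $g\in\PSL(2;\R)$, such that $\phi_*\nu_z=\nu_{gz}$ for all $z$. Then $\sigma$ lifts to $G$. Such a pair is determined by $(\phi(0),g)$, and this identifies $G$ with a closed subset of $\R\times\PSL(2;\R)$. By Harnack's inequality, $\phi$ is uniformly bi-Lipschitz when $g$ lies in a compact set.

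The kernel $K$ of $G\to\PSL(2;\R)$ is a closed group of translations. If $K=\R$, then $\nu_z=v(z)\,d\tau$ for a positive harmonic function $v$, which $\Gam$ preserves up to constant factors. The vector field $\nabla\log(v\circ\pi)$ then descends to $X$ and has divergence $-|\nabla\log(v\circ\pi)|^2$. So $v$ is constant, a contradiction. Therefore $K$ is trivial or infinite cyclic, and it is central. In particular $G$ is locally compact with no small subgroups, so it is a Lie group \cite{MZ}.

Suppose that $Q$ is dense. We use a growth argument like Carri\`ere's for Lie foliations \cite{Ca}. Choose $a,b\in\Gam$ whose images are elliptic of infinite order, with distinct fixed points. Each preserves some $\nu_z$, so it acts on $\R$ as a translation in a coordinate that is bi-Lipschitz to $\tau$. The $N^2$ elements $a^ib^j$ with $0\le i,j<N$ therefore move $0$ by $O(N)$. Their images under $\sigma$ are distinct and lie in a fixed compact set. By the pigeonhole principle, $G$ contains elements $(\phi,g)$ with $g\ne1$ arbitrarily close to the identity.

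The identity component of $G$ thus has nontrivial image in $\PSL(2;\R)$. This image is normalized by $Q$, so the identity component is a covering group of $\PSL(2;\R)$. A finite covering group is generated by compact subgroups and would act trivially on $\R$, making all $\nu_z$ equal. So it is the universal cover, and the central extension $G$ is obtained from the universal cover by an injection $\Z\to K$. Since $\sigma$ lifts to $G$, its real Euler class vanishes. This contradicts Lemma \ref{disc}.

Hence $Q$ is a cocompact Fuchsian group. The action on $\R$ gives a $\Gam$-invariant homomorphism $\ker\sigma\to K\subset\R$. The map $H^2(Q,\R)\to H^2(\Gam,\R)$ is injective by Lemma \ref{disc}, so the five-term exact sequence extends this homomorphism to $\Gam$. If it is nonzero, we are done. If it is zero, then $Q$ acts on $\R$ without a fixed point. Then $Q$ is not generated by elements of finite order, so it maps onto $\Z$.
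\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{action}]
If $\Gam$ preserves no probability measure on $\Om$, both assertions follow from Proposition \ref{nomeasure} and Sec.\ \ref{fa}.

Suppose that $\Gam$ preserves a probability measure. The measure of the half-space given by the negative side of $p\in P$ is nondecreasing in $p$ and $\Gam_0$-invariant. By cofinality it is a constant $c$.

Two incomparable points above a common point have disjoint positive sides. If $\mc L$ branches upward, cofinality gives such a pair in $P$ above any given point. Iterating, we find arbitrarily many disjoint half-spaces of measure $1-c$, so $c=1$. In the same way, if $\mc L$ branches downward then $c=0$.

Reversing the orientation if necessary, we may therefore assume that $\mc L$ does not branch upward. Apply Proposition \ref{rooted} to $\Gam_0$, which is the fundamental group of a cover of $X$ of degree at most two. This gives (2), and (1) follows by Sec.\ \ref{fa}.
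\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{leaf}}\label{mainproofs}

Let $\mc F$ be a real analytic foliation of codimension one on $M$, and let $\mc L$ be the leaf space of its lift to the universal cover. Put $\Gam=\pi_1(M)$, and let $\Gam_0$ be the subgroup preserving the orientation of $\mc L$. The foliation is transversely oriented on the cover $M_0$ corresponding to $\Gam_0$.

\begin{lem}\label{cofinal}
Let $\mc L_0\subset\mc L$ be a nonempty, connected, open, $\Gam$-invariant set containing no lift of a compact leaf. Then $\Gam_0$ acts cofinally on $\mc L_0$.
\end{lem}

\begin{proof}
The leaves in $\mc L_0$ project to a connected open subset $O$ of $M_0$ that contains no compact leaf. For $p\in\mc L_0$, the set of endpoints of positive transversals starting on the image of $p$ meets $O$. By Theorem \ref{classical}(3), it is open and has no frontier in $O$, so it contains $O$. Hence for every $q\in\mc L_0$ there is $\gam\in\Gam_0$ with $\gam q>p$ in $\mc L$. Each interior point of the arc from $p$ to $\gam q$ separates its endpoints, so the arc lies in $\mc L_0$.
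\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mc F$ exists and that $\Gam$ has Property (FA). By Sec.\ \ref{fa}, $\Gam_0$ does not map onto $\Z$. So $M_0$ does not fiber over the circle, and $\mc F$ has finitely many compact leaves by Theorem \ref{classical}(2). Their lifts form a locally finite family of disjoint separating hypersurfaces, and $\Gam$ fixes a point of the dual tree. Thus $\Gam$ preserves one of these lifts or a component of their complement.

If $\Gam$ preserves a lift, then $\Gam_0$ acts by increasing analytic germs at the corresponding point of $\mc L$. This action is nontrivial, since otherwise all nearby leaves would be compact by Reeb stability. The logarithm of the derivative gives a nonzero homomorphism $\Gam_0\to\R$, unless all the germs are tangent to the identity. In that case the lowest order Taylor coefficient at which some germ differs from the identity gives one. Either way $\Gam_0$ maps onto $\Z$, a contradiction.

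If $\Gam$ preserves a component of the complement, the leaves in that component form a simply connected open submanifold $\mc L_0$ as in Lemma \ref{cofinal}. Theorem \ref{action}(1), applied to $\mc L_0$, shows that $\Gam$ does not have Property (FA). This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leaf}]
Here $\Gam=\Gam_0$, and the action on $\mc L$ is cofinal by Lemma \ref{cofinal}. Let $f$ be the function given by Theorem \ref{action}(2). Its Stieltjes measures on the open arcs of $\mc L$ are compatible and $\Gam$-invariant. They are not all zero, because $f$ is nonconstant and $\mc L$ is connected. They therefore define a nonzero transverse invariant measure for $\mc F$, and Theorem \ref{classical}(4) applies.
\end{proof}

\end{document}
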